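\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Littlewood complexity in finite reductive groups}
\author{Claude}
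\date{Autonomous unpublished manuscript}

\begin{abstract}
The Littlewood complexity of a union of conjugacy classes controls the error term in the effective Chebotarev theorem. Bella\"iche raised the problem of finding it for the matrices of given trace in a finite group of Lie type. We determine its exact order of magnitude, in large characteristic, for every connected reductive group and every subvariety cut out by invariant functions. For traces in irreducible representations of simple groups of rank at least two, the Cauchy--Schwarz exponent is attained, apart from two infinite families and four sporadic cases. When it is attained, no majorant of small mean has smaller order of complexity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}

The \emph{Littlewood norm} of a class function $f$ on a finite group $H$ is
\[
\lambda(f):=\sum_{\chi\in\Irr(H)}\chi(1)\,|\langle f,\chi\rangle| .
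\]
It is the norm of $f$ in Eymard's Fourier algebra \cite{Eym}. The \emph{Littlewood complexity} of a union of conjugacy classes $D$ is $\lambda(D):=\lambda(1_D)$. Its importance in arithmetic comes from the Chebotarev theorem. Suppose $H$ is the Galois group of a number field, $M$ is the product of the ramified primes, and $\av(f)$ is the mean of $f$. Under the generalised Riemann hypothesis and Artin's conjecture, summing over unramified primes gives
\begin{equation}\label{eq:cheb}
\sum_{v\le x}f(\mathrm{Fr}_v)=\av(f)\,\mathrm{Li}(x)+O\big(\lambda(f)\,x^{1/2}\log(xM|H|)\big);
\end{equation}
see \cite{MMS}, \cite[\S5.13]{IK} and \cite[Th\'eor\`eme 1]{Bel}.

The Cauchy--Schwarz inequality gives $\lambda(D)\le |D|^{1/2}$. This is the estimate used by Murty, Murty and Saradha \cite{MMS} in their work on the Lang--Trotter problem, where $D$ consists of the matrices of a given trace. Bella\"iche \cite{Bel} investigated when it can be improved. For sets of given trace, he showed that it is essentially optimal in $\GL_n(\mathbb F_p)$, but not always in $\GSp_4(\mathbb F_p)$. He then asked for a systematic study, by means of Deligne--Lusztig theory, of the complexity of the matrices of given trace in an arbitrary subgroup of Lie type of $\GL_n(\mathbb F_p)$ \cite[\S1.2 of the arXiv version]{Bel}.

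In this paper, we solve this problem up to bounded factors. Our formula applies to all connected reductive groups over $\bQ$, and to any closed condition on the semisimple part of an element. We also classify the irreducible representations of simple groups which behave like Bella\"iche's example in $\GSp_4$, and we extend the lower bounds from indicator functions to their majorants.

The proof uses two existing techniques. The first reduces a character sum on $G(\Fq)$ to sums on tori, indexed by finitely many types and evaluated by M\"obius inversion. It is used to count points on character varieties in \cite{HRV} for $\GL_n$ and in \cite{GKNW} for reductive groups. The second is generic vanishing on tori, due to Gabber and Loeser \cite{GL}, whose consequences for character sums are developed in \cite{FFK}. Our main task is to control the characters which are not generic. They can carry all of the norm, and we must show that their contributions do not cancel.

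\subsection{The order of magnitude}\label{s:main}

Let $G$ be a connected reductive group over $\bQ$ and $T$ a maximal torus defined over $\bQ$. Let $W$ be the absolute Weyl group, $N$ the number of positive roots, $r=\dim T$ and $d=\dim G=2N+r$. Fix a closed $W$-stable subvariety $Z\subseteq T$ defined over $\bQ$, and put
\[
D:=\{g\in G\mid \text{the semisimple part of $g$ is conjugate to a point of $Z$}\}.
\]
These are precisely the common zero loci of conjugation-invariant regular functions. We fix integral models, so that $D(\Fq)\subseteq G(\Fq)$ makes sense. Throughout, $q$ is a power of a sufficiently large prime $p$. The meaning of ``large'' and all implied constants depend only on $G$, $T$, $Z$ and their models.

Let $\cP$ be the smallest set of irreducible closed subvarieties of $T_{\overline\bQ}$ which contains the components of $Z$ and is closed under taking components of intersections. It is finite, and we call its elements \emph{strata}. Choose a finite Galois extension $K/\bQ$ which splits $T$ and over which all strata are defined. The group $\widetilde W:=W\rtimes\mathrm{Gal}(K/\bQ)$ acts on $\cP$. For $q=p^k$, let $\sigma_q\in\mathrm{Gal}(K/\bQ)$ be the $k$th power of a Frobenius element at $p$.

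We attach three pieces of data to a stratum $Y$.
\begin{itemize}
\item Let $S_Y$ be the identity component of the stabiliser $\{t\in T\mid tY=Y\}$, and put $\kappa(Y):=\dim Y-\dim S_Y$.
\item Let $W_Y$ be the parabolic subgroup of $W$ generated by the reflections whose coroots lie in $S_Y$. It acts trivially on $T/S_Y$, so it preserves $Y$.
\item For $\gamma\in\widetilde W$, let $\cP^\gamma$ be the set of strata fixed by $\gamma$. Define integers $m_\gamma(Y)$, for $Y\in\cP^\gamma$, by the M\"obius recursion
\begin{equation}\label{eq:mob}
\sum_{Y'\in\cP^\gamma,\ Y'\supseteq Y}m_\gamma(Y')=1 .
\end{equation}
\end{itemize}

Suppose $\gamma\in\widetilde W$ normalises a reflection subgroup $W'\subseteq W$, and put $C=W'\gamma$. Write $\Irr(C)$ for the set of $\gamma$-stable irreducible characters $E$ of $W'$, and choose an extension $\tilde E$ of each to $\langle W',\gamma\rangle$. The $\tilde E$ form an orthonormal basis of the $W'$-conjugation-invariant functions on $C$, for the inner product $\langle\phi,\psi\rangle_C=|C|^{-1}\sum_C\phi\overline\psi$.

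Let $\ba$ be Lusztig's function on $\Irr(W')$, that is, the order of vanishing at zero of the generic degree. We put $\ba^*(E):=\ba(E\otimes\sgn)$. This is a non-negative integer, and it is zero when $W'$ is trivial.

\begin{defe}
Let $\sigma\in\mathrm{Gal}(K/\bQ)$. A \emph{$\sigma$-type} is a pair $\tau=(Y,C)$, where $Y$ is a stratum and $C=W_Y\gamma\subseteq W\sigma$ is a coset fixing $Y$, such that the function $m_\tau\colon\gamma'\mapsto m_{\gamma'}(Y)$ on $C$ is not identically zero. We set
\begin{align*}
\ba_\tau&:=\min\{\ba^*(E)\mid E\in\Irr(C),\ \langle m_\tau,\tilde E\rangle_C\ne0\},\\
\delta(\sigma)&:=N+\max_{\tau=(Y,C)}\big(\tfrac12\kappa(Y)-\ba_\tau\big),
\end{align*}
with $\delta(\sigma)=-\infty$ if there are no $\sigma$-types.
\end{defe}

\begin{thm}\label{t:main}
For every power $q$ of a sufficiently large prime,
\[
\lambda(D(\Fq))\asymp q^{\delta(\sigma_q)} .
\]
\end{thm}

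To prove this, we expand $1_D$ in Deligne--Lusztig characters and split the coefficients according to types. The upper bound then follows from Lusztig's results on character degrees. For the lower bound, we keep only the generic characters of one quotient torus $T/S_Y$; see \S\ref{s:proof}.

\begin{cor}\label{c:hyp}
\begin{enumerate}
\item[(a)] Suppose $Z$ is a hypersurface in $T$. If some element of $W\sigma_q$ fixes a component of $Z$ with finite stabiliser, then $\lambda(D(\Fq))\asymp q^{(d-1)/2}$. Otherwise, $\lambda(D(\Fq))\ll q^{(d-2)/2}$.
\item[(b)] Suppose $G\subseteq\GL_n$ contains the scalars and $a\in\bQ^\times$. Then the set of matrices of trace $a$ in $G(\Fq)$ has complexity $\asymp q^{(d-1)/2}$.
\end{enumerate}
\end{cor}

For a hypersurface, $(d-1)/2$ is the exponent given by Cauchy--Schwarz.

\subsection{Traces in simple groups}\label{s:traces}

Now let $G$ be absolutely almost simple of rank $r\ge2$. Let $V$ be a non-trivial absolutely irreducible representation over $\bQ$ with highest weight $\varpi$, let $a\in\bQ$, and take
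\[
D=\{g\in G\mid \tr(g,V)=a\}.
\]
Write $\rho$ for half the sum of the positive roots. In types $B_2$ and $G_2$, write $\omega_l$ and $\omega_s$ for the fundamental weights attached to the long and short simple roots.

\begin{defe}\label{d:exc}
The pair $(V,a)$ is \emph{exceptional} in the following cases.
\begin{enumerate}
\item[(i)] We have $a=0$, and the numbers $\langle\varpi+\rho,\check\alpha\rangle$, for $\alpha$ simple, are either all equal or inversely proportional to $(\alpha,\alpha)$.
\item[(ii)] The type is $B_2$, and $(\varpi,a)$ is $(\omega_l,1)$, $(2\omega_s,1)$ or $(\omega_l+2\omega_s,-1)$.
\item[(iii)] The type is $G_2$, and $(\varpi,a)=(\omega_s,-1)$.
\end{enumerate}
\end{defe}

\begin{thm}\label{t:trace}
If $\sigma_q=1$, then
\[
\lambda(D(\Fq))\asymp
\begin{cases}
q^{(d-r)/2}&\text{if $(V,a)$ is exceptional},\\
q^{(d-1)/2}&\text{otherwise}.
\end{cases}
\]
The upper bounds hold for every value of $\sigma_q$.
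\end{thm}

The condition $\sigma_p=1$ holds for a set of primes of positive density. At the other large primes, the exact exponent is given by Theorem \ref{t:main}.

The proof rests on a factorisation property of $\tr(\cdot,V)-a$ on the torus. For $a=0$, the closest earlier results are the irreducibility theorems of Dvornicich and Zannier \cite{DZ} for Schur polynomials and of Rajan \cite{Raj} for Weyl characters. The generalised Weyl denominators responsible for case (i) appear in \cite{Raj}. We need less than irreducibility, and give a direct argument which works for every $a$.

\subsection{Majorants}

To deduce an upper bound from \eqref{eq:cheb}, one may replace $1_D$ by any larger function. Our last result limits what can be gained in this way. We return to an arbitrary connected reductive group.

\begin{thm}\label{t:maj}
Suppose $r\ge2$ and $Z$ is a hypersurface. There is a constant $c>0$ with the following property. If some element of $W\sigma_q$ fixes a component of $Z$ with finite stabiliser, then every real class function $f\ge1_{D(\Fq)}$ with $\av(f)\le c$ satisfies
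\[
\lambda(f)\gg q^{(d-1)/2}.
\]
\end{thm}

In the situation of Corollary \ref{c:hyp}(b) with $r\geq 2$, every majorant has $\av(f)\gg1/q$. Hence the theorem gives
\[
\av(f)\,x+\lambda(f)\,x^{1/2}\gg x^{1-1/(d+1)}\qquad (x\geq 1),
\]
uniformly in $q$ and $f$. For $\GL_2$, the exponent is the $4/5$ of \cite{MMS}. For $\GSp_{2n}$, it is $1-1/(2n^2+n+2)$, which Cojocaru and Wang \cite{CW} obtained for non-zero traces of generic abelian varieties. Thus neither exponent can be improved by applying \eqref{eq:cheb} to a majorant modulo a single prime.

\begin{rem}
We determine orders of magnitude, not leading constants. Also, Theorem \ref{t:maj} concerns the error bound in \eqref{eq:cheb}, not the true error, so it does not restrict other approaches to the Lang--Trotter problem.
\end{rem}

\subsection{Structure of the text}
Section \ref{s:DL} recalls the character theory we need and expresses $\lambda$ through Fourier coefficients on tori. These coefficients are estimated in \S\ref{s:tori}. Theorems \ref{t:main}, \ref{t:trace} and \ref{t:maj} are proved in \S\ref{s:proof}, \S\ref{s:factor} and \S\ref{s:maj}, respectively. Tables of exponents are given in \S\ref{s:ex}.

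\section{Recollections on Deligne--Lusztig theory}\label{s:DL}

Fix $q$ and put $\sigma=\sigma_q$. We reduce modulo the prime of $K$ used to define $\sigma$, and keep the same notation for the reductions. Since $p$ is large, the strata remain geometrically irreducible, and their dimensions, intersections and tori $S_Y$ are preserved. Let $F$ be the $q$-Frobenius.

\subsection{Characters of tori}\label{s:chartori}
For $\gamma=w\sigma\in W\sigma$, put $F_\gamma:=w\circ F$. This map sends a stratum $Y$ to $\gamma Y$ and acts on the cocharacter lattice $X_*$ as $q\gamma$. If $Y$ is $\gamma$-stable, we write $Y^\gamma$ for its set of $F_\gamma$-fixed points. The group $T^\gamma$ is conjugate to the group of rational points of an $F$-stable maximal torus, so we have the Deligne--Lusztig induction $R_\gamma$ from functions on $T^\gamma$ to class functions on $G^F$.

Let $\widehat T$ be the group of homomorphisms $X_*\to\bC^\times$ of finite order prime to $p$. After a choice of roots of unity, there is a functorial isomorphism $T^\gamma\simeq X_*/(F_\gamma-1)X_*$ \cite[\S5.2]{DL}. Hence
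\[
\Irr(T^\gamma)=\widehat T^\gamma:=\{\theta\in\widehat T\mid\theta\circ F_\gamma=\theta\}.
\]
For a function $h$ on $T^\gamma$, we put $\hat h(\theta):=|T^\gamma|^{-1}\sum_t h(t)\overline{\theta(t)}$.

If $S$ is a $\gamma$-stable subtorus, then $T^\gamma\to(T/S)^\gamma$ is onto by Lang's theorem. The characters which factor through it are those trivial on $X_*(S)$.

\subsection{Reduction to connected centre}\label{s:centre}
Embed $G$ in $G':=(G\times T)/Z(G)$, which has connected centre. Regarding $Z$ as a subvariety of the maximal torus of $G'$ changes neither $D$ nor $\delta$.

It does not change $\lambda$ either. Indeed, $1_D=\sum_O c_O\chi_O$ on $G^F$, where $O$ runs over the $G'^F$-orbits in $\Irr(G^F)$ and $\chi_O$ is the sum over the orbit. The extension of this function by zero is $[G'^F:G^F]^{-1}\sum_O c_O\operatorname{Ind}\chi_O$. The characters $\operatorname{Ind}\chi_O$ are disjoint, and the Littlewood norm of a character is its degree. So both norms equal $\sum_O|c_O|\chi_O(1)$.

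We therefore assume that $G$ has connected centre in the rest of this section and in the proof of Theorem \ref{t:main}.

\subsection{Almost characters}
The stabiliser $W_\theta\subseteq W$ of $\theta\in\widehat T$ is now generated by the reflections $s_\alpha$ with $\theta(\check\alpha)=1$ \cite[Theorem 5.13]{DL}. The set
\[
C_\theta:=\{\gamma\in W\sigma\mid\theta\in\widehat T^\gamma\}
\]
is either empty or a coset of $W_\theta$ which normalises $W_\theta$. We only consider those $\theta$ for which it is non-empty. For $E\in\Irr(C_\theta)$, put
\[
R_{\theta,E}:=\frac1{|W_\theta|}\sum_{\gamma\in C_\theta}\tilde E(\gamma)R_\gamma(\theta).
\]

\begin{thm}[Deligne--Lusztig, Lusztig]\label{t:Lus}
\begin{enumerate}
\item[(a)] For fixed $\theta$, the $R_{\theta,E}$ are orthonormal and together have at most $|W|^2$ irreducible constituents. Different $W$-orbits of $\theta$ have no constituent in common.
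\item[(b)] Every irreducible constituent of $R_{\theta,E}$ has degree $\asymp q^{N-\ba^*(E)}$.
\item[(c)] Let $W'$ be a parabolic subgroup of a Weyl group $W''$. If $E\in\Irr(W')$ occurs in the restriction of $E'\in\Irr(W'')$, then $\ba^*(E')\ge\ba^*(E)$.
\end{enumerate}
\end{thm}

Part (a) follows from \cite[Corollary 6.3 and Theorem 6.8]{DL}. Part (b) is contained in \cite[Theorem 4.23 and \S4.26]{Lus}. In detail, let $N_\theta$ be the number of reflections in $W_\theta$. The Jordan decomposition matches the constituents with unipotent characters in the family of $E$. These have degree $\asymp q^{N_\theta-\ba^*(E)}$, and passing to $G^F$ multiplies degrees by a factor $\asymp q^{N-N_\theta}$. Part (c) is the monotonicity of $\ba$ under parabolic induction \cite[\S6.5]{GP}, twisted by the sign character.

\subsection{A formula for the Littlewood norm}
For an arbitrary function $\phi$ on $C_\theta$, define the seminorm
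\[
\|\phi\|_\theta:=\sum_{E\in\Irr(C_\theta)}q^{N-\ba^*(E)}\,|\langle\phi,\tilde E\rangle_{C_\theta}| .
\]
Let $\phi_\theta$ be the function $\gamma\mapsto\widehat{1_{Z^\gamma}}(\theta)$ on $C_\theta$.

\begin{prop}\label{p:norm}
We have $\displaystyle\lambda(D(\Fq))\asymp\sum_\theta\|\phi_\theta\|_\theta$.
\end{prop}

\begin{proof}
The value of $1_D$ at an element depends only on its semisimple part. The character formula \cite[Theorem 4.2]{DL} therefore gives $1_D\cdot R_\gamma(1)=R_\gamma(1_{Z^\gamma})$. The trivial character is the average of the $R_\gamma(1)$ \cite[7.14]{DL}. Hence
\[
1_D=\frac1{|W|}\sum_\theta\sum_{\gamma\in C_\theta}\phi_\theta(\gamma)R_\gamma(\theta)
=\sum_{\theta\bmod W}\ \sum_{E\in\Irr(C_\theta)}\langle\phi_\theta,\tilde E\rangle_{C_\theta}R_{\theta,E}.
\]
Group the terms according to the orbit of $\theta$ and the value of $\ba^*(E)$. By Theorem \ref{t:Lus}, different groups have disjoint sets of constituents once $q$ is large. Each group has boundedly many constituents, all of degree $\asymp q^{N-\ba^*(E)}$. Within a group, the $\ell^1$- and $\ell^2$-norms of the coefficients are thus comparable, and orthonormality finishes the proof.
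\end{proof}

\section{Character sums on subvarieties of tori}\label{s:tori}

Fix $\gamma\in W\sigma$. In this section, $T$ may be replaced by its quotient by a $\gamma$-stable subtorus, with $r$ denoting the dimension of the quotient. Subvarieties and subgroups are defined over $K$ and fixed independently of $q$, and implied constants may depend on them.

Let $\Sigma$ be a finite set of non-zero cocharacters. We call $\theta$ \emph{$\Sigma$-generic} if $\theta(\xi)\ne1$ for all $\xi\in\Sigma$.

\subsection{Non-generic characters}
For a cocharacter $\xi\ne0$, let $S_\xi$ be the subtorus generated by the $\gamma^i\xi$.

\begin{lem}\label{l:U}
There is a subgroup $U_\xi\subseteq S_\xi^\gamma$ of bounded index such that every $\theta\in\widehat T^\gamma$ with $\theta(\xi)=1$ is trivial on $U_\xi$.
\end{lem}

\begin{proof}
We have $\theta(q^i\gamma^i\xi)=1$. As $\theta$ has order prime to $p$, it follows that $\theta(\gamma^i\xi)=1$. The $\gamma^i\xi$ generate a sublattice of $X_*(S_\xi)$ whose index $n$ is finite and independent of $q$. Take $U_\xi$ to be the group of $n$th powers in $S_\xi^\gamma$.
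\end{proof}

\subsection{Generic characters}
The next lemma is a form of generic vanishing \cite{GL,FFK}. We include a proof because we need $\Sigma$ to be independent of $p$.

\begin{lem}\label{l:sqrt}
Let $Y\subseteq T$ be a closed subvariety and $H\subseteq T$ an algebraic subgroup, both $\gamma$-stable. There is a finite set $\Sigma$ such that, for $p$ large, all $t\in T^\gamma$ and all $\Sigma$-generic $\theta\in\widehat T^\gamma$,
\[
\sum_{y\in(Y\cap tH)^\gamma}\theta(y)\ll q^{\dim(Y)/2}.
\]
\end{lem}

\begin{proof}
Let $\cL_\theta$ be the rank one $\ell$-adic sheaf on $T$ with trace function $\theta$. Geometrically it is a Kummer sheaf, and its pullback along $\xi$ is trivial exactly when $\theta(\xi)=1$.

Let $B$ be an integral scheme of finite type over the integers of $K$, with generic point of characteristic zero, and let $\mathcal X\to T\times B$ be proper. We claim that there are a finite set $\Sigma$ and a dense open subset of $B$, over which every geometric fibre $X$ satisfies
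\begin{equation}\label{eq:clean}
H_c^*(X,\cL_\theta)\xrightarrow{\ \sim\ }H^*(X,\cL_\theta)\qquad\text{for all $\Sigma$-generic $\theta$}.
\end{equation}

First suppose the generic fibre is smooth. Choose a smooth compactification whose boundary has simple normal crossings. The order of vanishing along a boundary component is a linear form on the characters of $T$, that is, a cocharacter $\xi$. It is non-zero by the valuative criterion, since the map to $T$ is proper. Let $\Sigma$ be the set of these cocharacters, and spread the compactification out. For $\Sigma$-generic $\theta$, the tame sheaf $\cL_\theta$ has non-trivial monodromy around every boundary component. Its derived direct image on the compactification is then its extension by zero, which gives \eqref{eq:clean}.

In general, resolve the singularities of the reduced generic fibre. After spreading out, we have a proper map $\tilde X\to X$ which is an isomorphism of reduced schemes outside a closed subset $X'$. Both $X'$ and its preimage $X''$ have smaller dimension than $X$. By induction on dimension, \eqref{eq:clean} holds for $X'$ and $X''$, as well as for $\tilde X$. The Mayer--Vietoris sequences of this square and the five lemma prove the claim.

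Apply the claim to the family $X=Y\cap tH$, parametrised by $t\in T$, and use Noetherian induction on the base. We obtain one set $\Sigma$ for which \eqref{eq:clean} holds on all fibres of large characteristic. These fibres are affine, so Artin's vanishing theorem gives $H^i_c(X,\cL_\theta)=0$ for $i>\dim Y$. The remaining groups have weights at most $\dim Y$ \cite{Del}. Their total dimension is bounded in terms of the number of variables and the number and degrees of the equations, independently of $p$ and $\theta$ \cite[Theorem 12]{Kat}. The trace formula now gives the estimate.
\end{proof}

\subsection{A lower bound}

\begin{prop}\label{p:torus}
Let $Y_1,\dots,Y_k\subseteq T$ be distinct, geometrically irreducible, $\gamma$-stable closed subvarieties with finite stabilisers. Let $\kappa$ be the largest of their dimensions. Fix $b_1,\dots,b_k\in\bC^\times$ and put $h=\sum_ib_i1_{Y_i^\gamma}$. Then, for every finite set $\Sigma$ of non-zero cocharacters and $p$ large,
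\[
\sum_{\theta\ \Sigma\text{-generic}}|\hat h(\theta)|\gg q^{\kappa/2}.
\]
\end{prop}

\begin{proof}
We may enlarge $\Sigma$. By Lemma \ref{l:sqrt} with $H=T$, we can then assume that
\begin{equation}\label{eq:sup}
|\hat h(\theta)|\ll q^{\kappa/2-r}\qquad\text{for all $\Sigma$-generic $\theta$}.
\end{equation}
Parseval's identity and the Lang--Weil estimate give $\sum_\theta|\hat h(\theta)|^2\asymp q^{\kappa-r}$.

We show that the non-generic characters contribute little to this sum. For $\xi\in\Sigma$, Lemma \ref{l:U} and orthogonality give
\begin{equation}\label{eq:nongen}
\sum_{\theta(\xi)=1}|\hat h(\theta)|^2\le\frac1{|T^\gamma|\,|U_\xi|}\sum_{u\in U_\xi}\sum_{t\in T^\gamma}h(t)\overline{h(ut)} .
\end{equation}
Put $Y=\bigcup_iY_i$. The non-zero terms come from rational points of the variety
\[
\{(u,t)\in S_\xi\times Y\mid ut\in Y\}.
\]
If it had dimension $\dim S_\xi+\kappa$, then $S_\xi Y_i\subseteq Y$ for some $Y_i$ of dimension $\kappa$. Since $S_\xi Y_i$ is irreducible and contains $Y_i$, it would equal $Y_i$. This is impossible, because $Y_i$ has finite stabiliser. Hence \eqref{eq:nongen} is $O(q^{\kappa-r-1})$.

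It follows that the sum of $|\hat h(\theta)|^2$ over the $\Sigma$-generic characters is $\gg q^{\kappa-r}$. Dividing by the bound \eqref{eq:sup} gives the result.
\end{proof}

\section{Computing the Littlewood complexity}\label{s:proof}

In this section, we prove Theorem \ref{t:main} and Corollary \ref{c:hyp}. We write $\delta=\delta(\sigma)$, and ``type'' means $\sigma$-type.

\subsection{Decomposition into types}

\subsubsection{}
Every $t\in Z$ lies on a unique smallest stratum $Y_t$, since $\cP$ is closed under taking components of intersections. If $t\in Z^\gamma$, then $Y_t\in\cP^\gamma$ by uniqueness. Applying \eqref{eq:mob} to $Y_t$, we find
\begin{equation}\label{eq:incl}
1_{Z^\gamma}=\sum_{Y\in\cP^\gamma}m_\gamma(Y)\,1_{Y^\gamma}.
\end{equation}
In particular, $D(\Fq)$ is empty if there are no types. We exclude this case from now on.

\subsubsection{}
Let $\tau=(Y,C)$ be a type and $\gamma\in C$. Put $c_\tau(\theta):=\widehat{1_{Y^\gamma}}(\theta)$ if $\theta\in\widehat T^\gamma$, and $c_\tau(\theta):=0$ otherwise. The function $1_{Y^\gamma}$ is pulled back from $(T/S_Y)^\gamma$, and $W_Y$ acts trivially on $T/S_Y$. Therefore $c_\tau$ does not depend on the choice of $\gamma\in C$, and
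\begin{equation}\label{eq:supp}
c_\tau(\theta)\ne0\quad\Longrightarrow\quad\theta|_{X_*(S_Y)}=1,\quad W_Y\subseteq W_\theta,\quad C\subseteq C_\theta .
\end{equation}
Extend $m_\tau$ by zero outside $C$. Then \eqref{eq:incl} becomes
\begin{equation}\label{eq:types}
\boxed{\ \phi_\theta=\sum_\tau c_\tau(\theta)\,m_\tau .\ }
\end{equation}
The types and the functions $m_\tau$ depend on $q$ only through $\sigma$.

\subsubsection{}
We estimate the two factors in \eqref{eq:types} separately.

\begin{lem}\label{l:two}
Let $\tau=(Y,C)$ be a type.
\begin{enumerate}
\item[(a)] For every finite set $\Omega\subseteq\widehat T$, we have $\sum_{\theta\in\Omega}|c_\tau(\theta)|\ll|\Omega|^{1/2}q^{(\dim Y-r)/2}$.
\item[(b)] If $c_\tau(\theta)\ne0$, then $\|m_\tau\|_\theta\ll q^{N-\ba_\tau}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Cauchy--Schwarz, since $\sum_\theta|c_\tau(\theta)|^2=|Y^\gamma|/|T^\gamma|$.

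For (b), let $E'\in\Irr(C_\theta)$ satisfy $\langle m_\tau,\tilde E'\rangle_{C_\theta}\ne0$. Expand $m_\tau$ in the basis indexed by $\Irr(C)$. We find some $E\in\Irr(C)$ with $\ba^*(E)\ge\ba_\tau$ and $\langle\tilde E,\tilde E'\rangle_C\ne0$. This inner product is the trace of $\gamma\in C$ on the $W_Y$-invariants of $E\otimes E'^*$. So $E$ occurs in the restriction of $E'$.

The coroots of $W_Y$ are those coroots of $W_\theta$ which lie in the subspace $X_*(S_Y)\otimes\bQ$. Hence $W_Y$ is parabolic in $W_\theta$, and Theorem \ref{t:Lus}(c) gives $\ba^*(E')\ge\ba_\tau$. The inner products defining $\|m_\tau\|_\theta$ are bounded, so (b) follows.
\end{proof}

\subsection{The upper bound}
By \eqref{eq:supp}, the support of $c_\tau$ has $O(q^{r-\dim S_Y})$ elements. Lemma \ref{l:two} therefore gives
\[
\sum_\theta|c_\tau(\theta)|\,\|m_\tau\|_\theta\ll q^{N-\ba_\tau+\kappa(Y)/2}\le q^\delta .
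\]
Summing over the types and using Proposition \ref{p:norm}, we get $\lambda(D(\Fq))\ll q^\delta$.

\subsection{The lower bound}

\subsubsection{}
Choose a type $\tau_0=(Y_0,C_0)$ and a character $E\in\Irr(C_0)$ such that
\[
\langle m_{\tau_0},\tilde E\rangle_{C_0}\ne0\qquad\text{and}\qquad\delta=N-\ba^*(E)+\tfrac12\kappa(Y_0).
\]
Put $S=S_{Y_0}$ and fix $\gamma\in C_0$. Let $\Sigma$ be a finite set of non-zero cocharacters of $T/S$ which contains
\begin{itemize}
\item the image of every coroot not lying in $S$, and
\item the non-zero image of some cocharacter of $S_Y$, for each stratum $Y$ with $S_Y\not\subseteq S$.
\end{itemize}
Let $\Omega\subseteq\widehat T$ be the set of $\Sigma$-generic characters of $(T/S)^\gamma$. Then $|\Omega|\ll q^{r-\dim S}$.

For $\theta\in\Omega$, the first condition gives $W_\theta=W_{Y_0}$ and hence $C_\theta=C_0$. The second condition and \eqref{eq:supp} show that only types with $S_Y\subseteq S$ contribute to $\phi_\theta$.

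\subsubsection{}
Consider a type $\tau=(Y,C)$ with $S_Y\subsetneq S$. Then $\dim Y-\dim S\le\kappa(Y)-1$, so Lemma \ref{l:two} gives
\begin{equation}\label{eq:small}
\sum_{\theta\in\Omega}|c_\tau(\theta)|\,\|m_\tau\|_\theta\ll q^{N-\ba_\tau+(\kappa(Y)-1)/2}\le q^{\delta-1/2}.
\end{equation}

\subsubsection{}
The other contributing types have $S_Y=S$, and therefore $C=C_0$. The inner product of their part of \eqref{eq:types} with $\tilde E$ equals $\hat h(\theta)$, where
\[
h:=\sum_{\substack{\tau=(Y,C_0)\\ S_Y=S}}\langle m_\tau,\tilde E\rangle_{C_0}\,1_{(Y/S)^\gamma}.
\]
The varieties $Y/S$ are distinct and have finite stabilisers in $T/S$. One of them, namely $Y_0/S$, has dimension $\kappa(Y_0)$ and a non-zero coefficient. By Proposition \ref{p:torus} and \eqref{eq:small},
\[
\sum_{\theta\in\Omega}\|\phi_\theta\|_\theta\ \ge\ q^{N-\ba^*(E)}\sum_{\theta\in\Omega}|\hat h(\theta)|-O(q^{\delta-1/2})\ \gg\ q^\delta .
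\]
In view of Proposition \ref{p:norm}, this completes the proof of Theorem \ref{t:main}. \qed

\subsection{Proof of Corollary \ref{c:hyp}}
We drop the assumption on the centre. If $Z$ is a hypersurface, then $\kappa(Y)\le r-1$ for every stratum. Equality holds exactly for the components with finite stabiliser. For such a component, $W_Y$ is trivial and $m_\gamma(Y)=1$ whenever $\gamma Y=Y$. Since $N+(r-1)/2=(d-1)/2$ and $\ba_\tau\ge0$, part (a) follows.

For (b), grade the coordinate ring of $T$ by the action of the scalars. The function $\tr-a$ has two homogeneous parts, of degrees $1$ and $0$. In any factorisation into two factors, one factor must be homogeneous. That factor divides $a$, so it is a unit. Hence $Z$ is geometrically irreducible.

A subtorus stabilising $Z$ scales $\tr-a$. It fixes the constant term, so all weights of the given faithful representation are trivial on it. Thus $Z$ has finite stabiliser, and (a) applies. \qed

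\section{Factorising trace equations}\label{s:factor}

In this section, we prove Theorem \ref{t:trace}. We use the notation of \S\ref{s:traces}.

\subsection{Reformulation}
Let $X$ be the weight lattice. For $P\in\bC[X]$, let $\spn(P)$ be the real span of the differences of its exponents. An irreducible $P$ is called \emph{full} if $\spn(P)$ has dimension $r$. This means that the hypersurface $P=0$ has finite stabiliser. If $\spn(P)$ is a line, then $P$ is a binomial and the hypersurface is a coset of a subtorus. Both geometric properties are invariant under isogeny.

For a real coweight $\xi$, let $\ini_\xi(P)$ be the sum of the terms of $P$ of largest $\xi$-degree. The map $\ini_\xi$ is multiplicative.

For a weight $\nu$, put $\nu_i:=\langle\nu,\check\alpha_i\rangle$ and $A_\nu:=\sum_{w\in W}\sgn(w)e^{w\nu}$. For a set $J$ of simple roots, $A^J_\nu$ denotes the same sum over the subgroup $W_J$. Let $\chi$ be the character of $V$ and set
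\[
\mu:=\varpi+\rho,\qquad B:=A_\rho\,(\chi-a)=A_\mu-aA_\rho .
\]
Since $A_\rho$ is a product of binomials, $B$ and $\chi-a$ have the same full factors. As the root system is irreducible and $\varpi\neq0$, we also have
\begin{equation}\label{eq:face}
\ini_\xi(B)=\ini_\xi(A_\mu)\qquad\text{for all }\xi\ne0 .
\end{equation}

\begin{prop}\label{p:factor}
If $(V,a)$ is not exceptional, then $B$ has a full factor. If it is exceptional, then
\begin{equation}\label{eq:prod}
B=\prod_{\alpha>0}\big(e^{k_\alpha\alpha/2}-e^{-k_\alpha\alpha/2}\big),\qquad\text{where $k_\alpha=\mu_i$ for $\alpha\in W\alpha_i$.}
\end{equation}
\end{prop}

In case (i) of Definition \ref{d:exc}, the vectors $k_\alpha\alpha$ form a multiple of the root system or of its dual, and \eqref{eq:prod} is the Weyl denominator formula. The rest of the proposition is proved in \S\S\ref{s:faces}--\ref{s:ranktwo}.

\subsection{Faces of dimension two}\label{s:faces}

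\begin{lem}\label{l:rank2}
Let $J=\{\alpha_i,\alpha_j\}$ be a pair of adjacent simple roots and put $b_{ij}=-\langle\alpha_j,\check\alpha_i\rangle$. Let $\nu$ and $\nu'$ be weights which are strictly dominant for $J$.
\begin{enumerate}
\item[(a)] If $\nu_i\nmid b_{ij}\nu_j$, then $A^J_\nu$ has a non-binomial irreducible factor.
\item[(b)] If $A^J_\nu$ and $A^J_{\nu'}$ have such a factor in common, then $(\nu_i,\nu_j)=(\nu'_i,\nu'_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $x=e^{-\alpha_i}$, $y=e^{-\alpha_j}$, $m=\nu_i$, $n=\nu_j$ and $b=b_{ij}$. Then $e^{-\nu}A_\nu^J$ is a polynomial in $x$ and $y$, and
\[
e^{-\nu}A^J_\nu=1-x^m-y^n(1-x^{m+bn})+O(y^{n+1}).
\]
Non-binomial factors lie over those components of this plane curve which are not cosets. If $\zeta^m=1$, then the curve is smooth at $(\zeta,0)$, and its unique branch there is
\begin{equation}\label{eq:branch}
x=\zeta\Big(1-\frac{1-\zeta^{bn}}m\,y^n+O(y^{n+1})\Big).
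\end{equation}
The only one-dimensional coset whose closure contains $(\zeta,0)$ is $x=\zeta$. So the branch does not lie in a coset if $\zeta^{bn}\ne1$. This proves (a).

Suppose instead that $\zeta^{bn}=1$. The lattice $\bZ\check\alpha_i+b\bZ\check\alpha_j$ is $W_J$-stable, so $\langle w\nu,\check\alpha_i\rangle\in m\bZ+bn\bZ$ for all $w\in W_J$. Pairing $w$ with $s_iw$, we see that $A_\nu^J$ vanishes on $x=\zeta$. In this case the branch is a coset.

Now take a common component which is not a coset, and an edge of its Newton polygon with outer normal $\xi$. Then $\ini_\xi(A^J_\nu)$ is not a monomial, so $\xi$ lies on a wall. Applying an element of $W_J$ and interchanging $i$ and $j$ if necessary, we may assume $\langle\alpha_i,\xi\rangle=0<\langle\alpha_j,\xi\rangle$. The component then passes through a point $(\zeta,0)$ with $\zeta\ne0$. Its branch there is \eqref{eq:branch}, with $\zeta^{bn}\ne1$. The order of $x-\zeta$ in $y$ determines $n$, and its leading coefficient then determines $m$. The same applies to $\nu'$, which proves (b).
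\end{proof}

\subsection{Rank at least three}

\begin{lem}\label{l:rank3}
Suppose $r=3$ and $J$ is a pair of adjacent simple roots. Then $B$ has no irreducible factor $Q$ with $\spn(Q)=\mathbb RJ$. The same holds for $A_\nu$, for any strictly dominant weight $\nu$.
\end{lem}

\begin{proof}
Let $\alpha$ be the third simple root, and grade by the fundamental coweight $\omega$ dual to $\alpha$. Such a factor $Q$ is homogeneous, so it divides each graded piece. Every element of $W\omega$ other than $\omega$ and $s_\alpha\omega$ lies strictly below $s_\alpha\omega$ in the dominance order. Hence the two highest pieces of $A_\nu$ are $A_\nu^J$ and $-A^J_{s_\alpha\nu}$. As $\alpha$ is adjacent to $J$, the weights $\nu$ and $s_\alpha\nu$ differ on the coroots of $J$. Lemma \ref{l:rank2}(b) proves the assertion for $A_\nu$.

Now suppose $a\ne0$ and $Q$ divides $B$.

First let $J=\{\alpha_1,\alpha_2\}$ be of type $A_2$. By \eqref{eq:face}, the highest piece of $B$ is $A^J_\mu$ and the lowest is $\pm A^J_\nu$. Here $(\nu_1,\nu_2)=(\mu_2,\mu_3)$ in type $A_3$, and $(\nu_1,\nu_2)=(\mu_2,\mu_1)$ in types $B_3$ and $C_3$. Lemma \ref{l:rank2}(b) forces $\mu_1=\mu_2$. But then $A_\mu^J$ is a product of binomials, a contradiction.

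It remains to treat $J$ of type $B_2$ inside $B_3$ or $C_3$. The highest piece of $aA_\rho$ is $aA^J_\rho$, which is not divisible by $Q$. So $\langle\rho,\omega\rangle\le\langle s_\alpha\mu,\omega\rangle$. Strict inequality is excluded by the first paragraph. Thus equality holds, and
\begin{equation}\label{eq:div}
Q\mid A_\mu^J,\qquad Q\mid A^J_{s_\alpha\mu}+aA^J_\rho .
\end{equation}
In the standard coordinates $\varepsilon_1,\varepsilon_2,\varepsilon_3$, write $\varpi=(l_1,l_2,l_3)$. The equality of degrees says that $l_2=1$. Hence $l_3\in\{0,1\}$, and $n:=l_1+2$ is an integer which is at least $3$.

Let $(s,\epsilon)=(\frac12,1)$ in type $B_3$ and $(s,\epsilon)=(1,0)$ in type $C_3$. Define polynomials $p_k$ by
\[
p_k(z+z^{-1})=\frac{z^{k+s}-z^{-k-s}}{z^s-z^{-s}} .
\]
Then $p_0=1$, $p_1(u)=u+\epsilon$, $p_2(u)=up_1(u)-1$, and $p_k(u)=u^k+\epsilon u^{k-1}+\cdots$ for $k\geq1$. Put
\[
u=e^{\varepsilon_2}+e^{-\varepsilon_2},\qquad v=e^{\varepsilon_3}+e^{-\varepsilon_3},\qquad[k,l]=p_k(u)p_l(v)-p_l(u)p_k(v).
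\]
Since $Q$ is not a binomial, $u$ is non-constant on $Q=0$, and neither $u-v$ nor $u+v$ vanishes identically there. After cancelling binomials, \eqref{eq:div} gives the following identities on $Q=0$:
\[
[2,l_3]=0,\qquad[n,l_3]+a(u-v)=0 .
\]

If $l_3=0$, the first identity gives $u+v+\epsilon=0$, so $\epsilon=1$. The second becomes
\[
p_n(u)-p_n(-1-u)+a(2u+1)=0 .
\]
For odd $n$, the coefficient of $u^n$ on the left is $2$. For even $n$, the coefficient of $u^{n-1}$ is $2-n\neq0$. Both are impossible.

If $l_3=1$, the first identity gives $p_1(u)p_1(v)=-1$. As $u\to\infty$, the function $v$ stays bounded. The left side of the second identity is then $-u^{n-1}(1+o(1))$, which is again impossible.
\end{proof}

\begin{lem}\label{l:spread}
Suppose $r\ge3$ and $A^J_\mu$ has a non-binomial irreducible factor $Q$, for some pair $J$ of adjacent simple roots. Then $B$ has a full factor.
\end{lem}

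\begin{proof}
Let $\xi_0$ be a dominant coweight which vanishes on $J$ and on no other simple root. By \eqref{eq:face}, $\ini_{\xi_0}(B)=A^J_\mu$. So $Q$ divides $\ini_{\xi_0}(P)$ for some irreducible factor $P$ of $B$. The normal fan of the Newton polytope of $B$ refines that of $P$, so $\ini_{\xi_0}(P)$ does not depend on the choice of $\xi_0$.

Suppose $P$ is not full, and choose a coweight $\omega\ne0$ vanishing on $\spn(P)$. It vanishes on $\spn(Q)=\mathbb RJ$. The span of the roots not orthogonal to $J$ is stable under every reflection, so it is the whole space. Hence one of these roots, say $\beta$, satisfies $\langle\beta,\omega\rangle\ne0$. The roots in the span of $J$ and $\beta$ form an irreducible system $\Psi$ of rank three, which has a base containing $J$.

Choose $t\in\mathbb R$ so that $\xi_1:=\xi_0+t\omega$ vanishes on $\beta$. For general $\xi_0$, the roots vanishing on $\xi_1$ are exactly those of $\Psi$. Since $\ini_{\xi_1}(P)=\ini_{\xi_0}(P)$, the polynomial $Q$ divides $\ini_{\xi_1}(B)$.

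If $r=3$, then $\xi_1=0$, so $Q$ divides $B$. If $r\geq4$, then \eqref{eq:face} shows that $\ini_{\xi_1}(B)$ is, up to sign, the alternating sum for $\Psi$ of a strictly dominant weight. Both cases contradict Lemma \ref{l:rank3}.
\end{proof}

We can now prove Proposition \ref{p:factor} for $r\ge3$. Suppose $B$ has no full factor. By Lemmas \ref{l:rank2}(a) and \ref{l:spread}, we have $\mu_i\mid b_{ij}\mu_j$ for all ordered pairs of adjacent simple roots. So $\mu_i$ depends only on the length of $\alpha_i$. If there are two lengths, then $\mu_{\mathrm{long}}\mid\mu_{\mathrm{short}}\mid2\mu_{\mathrm{long}}$. Thus $\varpi$ is as in Definition \ref{d:exc}(i), and $\chi$ is a product of binomials.

It remains to see that $a=0$. Let $P$ be an irreducible factor of $\chi-a$, and let $\omega\ne0$ vanish on $\spn(P)$. Then $P=\ini_\omega(P)$ divides $\ini_\omega(\chi-a)=\ini_\omega(\chi)$. Since $\chi$ is a product of binomials, $\ini_\omega(\chi)$ divides $\chi$. So $P$ divides both $\chi$ and $\chi-a$, and $a=0$.

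\subsection{Rank two}\label{s:ranktwo}
Suppose $r=2$ and $B$ has no full factor, so that it is a product of binomials. For $\xi\ne0$, the product of those binomials whose span is killed by $\xi$ equals $\ini_\xi(B)$, up to a unit. By \eqref{eq:face}, this is a unit if $\xi$ is regular. If $\xi$ is dominant and kills $\alpha_i$, it is $1-e^{-\mu_i\alpha_i}$ up to a unit.

Now use the action of $W$ and compare the terms $e^\mu$. We see that $k_\alpha$ is well defined and that \eqref{eq:prod} holds. It remains to decide when the product in \eqref{eq:prod} has the form $A_\mu-aA_\rho$.

In type $A_2$, we have $\mu_1=\mu_2$ and hence $a=0$. In the other types, write $m$ and $n$ for the values of $k_\alpha$ on short and long roots.

\subsubsection{Type $B_2$}
In the standard coordinates, $\rho=(\frac32,\frac12)$ and $\mu=(\frac m2+n,\frac m2)$. With $x=e^{\varepsilon_1}$ and $y=e^{\varepsilon_2}$, the product is
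\[
(x^{m/2}-x^{-m/2})(y^{m/2}-y^{-m/2})(x^n+x^{-n}-y^n-y^{-n})=A_\mu+A_{(m/2-n,\,m/2)} .
\]
The last term vanishes exactly when $m=n$ or $m=2n$, which is case (i). It is a non-zero multiple of $A_\rho$ exactly when $(m,n)$ is $(1,2)$, $(3,1)$ or $(3,2)$. The multiples are $-1$, $-1$ and $1$, respectively, which gives case (ii).

\subsubsection{Type $G_2$}
Identify $X$ with $\bZ[z]\subset\bC$, where $z=(1+\sqrt{-3})/2$, so that $\omega_s=1$ and $\omega_l=1+z$. Then $|\rho|^2=7$, and a non-zero weight is singular exactly when its argument is a multiple of $\pi/6$. The short roots and the long roots each form a system of type $A_2$. By their denominator formulas, the product is
\[
\Big(\sum_{k=0}^5(-1)^ke^{mz^k}\Big)\Big(\sum_{k=0}^5(-1)^ke^{n(1+z)z^k}\Big)=A_\mu-A_\nu+A_{\nu'},
\]
where $\nu=m+n\sqrt{-3}$ and $\nu'=m+n(1+z)z^2$. The norms
\[
|\nu|^2=m^2+3n^2\qquad\text{and}\qquad|\nu'|^2=m^2-3mn+3n^2
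\]
are different, so $A_\nu$ and $A_{\nu'}$ have no term in common. Hence $\nu$ must be singular or have norm $7$.

If $\nu$ is singular, then $m=n$ or $m=3n$, which is case (i). Otherwise $(m,n)=(2,1)$. In that case $A_\nu=-A_\rho$ and $A_{\nu'}=0$, which gives case (iii). This completes the proof of Proposition \ref{p:factor}. \qed

\subsection{Proof of Theorem \ref{t:trace}}\label{s:rota}
If $(V,a)$ is not exceptional, then $Z$ has a component with finite stabiliser, and the theorem follows from Corollary \ref{c:hyp}(a).

Suppose $(V,a)$ is exceptional. By \eqref{eq:prod}, $Z$ is the union of the hypersurfaces $e^\alpha=\zeta$, with $\zeta^{k_\alpha}=1$ and $\zeta\ne1$. All strata are therefore cosets of subtori. Thus $\kappa$ vanishes, and $\delta(\sigma)\le N=(d-r)/2$ for every $\sigma$.

The roots with $k_\alpha>1$ form a non-empty $W$-stable set, so they span $X\otimes\mathbb R$. Hence some stratum $Y$ is a point. Taking tangent spaces identifies the strata containing $Y$ with the proper flats of a central hyperplane arrangement. The M\"obius function of a geometric lattice is non-zero on every interval \cite{Rot}, so $m_1(Y)\ne0$. Since $W_Y$ is trivial, we conclude that $\delta(1)=N$. \qed

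\section{Lower bounds for majorants}\label{s:maj}

In this section, we prove Theorem \ref{t:maj} by pairing $f$ with a test function. No assumption is made on the centre. Let $Y$ be a component of $Z$ with finite stabiliser, fixed by $\gamma\in W\sigma$. An element of $T$ is \emph{regular} if no root takes the value $1$ on it. Since $r\ge2$, the variety $Y$ is not a component of the kernel of a root, so its regular elements are dense.

\subsection{The test function}

\subsubsection{}
Let $P$ be an irreducible equation of $Y$. Let $Y'\subset Y$ be the set of points at which some non-empty proper subsum of the terms of $P$ vanishes. Comparing Newton polytopes shows that $P$ divides no such subsum. Hence $Y'$ is a proper closed subset, and it is $\gamma$-stable. Put $Y^\circ=Y\setminus Y'$.

A coset of a non-trivial subtorus $S$ which is contained in $Y$ does not meet $Y^\circ$. Indeed, the terms of $P$ fall into at least two classes according to their restrictions to $S$, and the sum over each class vanishes on the coset.

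\subsubsection{}
Apply Lemma \ref{l:sqrt} to $Y$ and to $Y'$, with $H$ running over $T$ and all $\gamma$-stable intersections of kernels of roots. Let $\Sigma$ be a set which works in all these cases. For each $w\ne1$ in $W$, add to $\Sigma$ a non-zero cocharacter of the form $w\xi-\xi$. Then $\Sigma$-generic characters have trivial stabiliser in $W$.

Let $u=(u_\xi)$ be a uniformly random element of $\prod_{\xi\in\Sigma}U_\xi$, with $U_\xi$ as in Lemma \ref{l:U}. For $I\subseteq\Sigma$, put $u_I=\prod_{\xi\in I}u_\xi$. Define
\begin{align*}
Y_u&:=\{y\in(Y^\circ)^\gamma\mid yu_I\text{ is regular for all }I\subseteq\Sigma\},\\
h_I(t)&:=\operatorname{Prob}(t\in Y_u\,u_I),\qquad\qquad h:=\sum_{I\subseteq\Sigma}(-1)^{|I|}h_I .
\end{align*}
The function $h$ is supported on the regular elements of $T^\gamma$.

\begin{lem}\label{l:test}
\begin{enumerate}
\item[(a)] We have $\hat h(\theta)=0$ unless $\theta$ is $\Sigma$-generic, in which case $|\hat h(\theta)|\ll q^{-(r+1)/2}$.
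\item[(b)] If $I\ne\emptyset$, then $0\le h_I\ll1/q$.
\item[(c)] The function $h_\emptyset$ is supported on $Y^\gamma$, and $\sum_th_\emptyset(t)\gg q^{r-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\[
\hat h(\theta)=\frac1{|T^\gamma|}\,\mathbb E_u\Big[\prod_{\xi\in\Sigma}\big(1-\overline{\theta(u_\xi)}\big)\sum_{y\in Y_u}\overline{\theta(y)}\Big].
\]
If $\theta$ is not $\Sigma$-generic, the product vanishes by Lemma \ref{l:U}. Next, a point of $T^\gamma$ lies in $\ker\alpha$ exactly when it lies in the $\gamma$-stable group $\bigcap_i\ker(\gamma^i\alpha)$. By inclusion--exclusion, $1_{Y_u}$ is therefore a signed sum of boundedly many indicator functions of sets $(Y\cap tH)^\gamma$ and $(Y'\cap tH)^\gamma$, with $t\in T^\gamma$ and $H$ as above. Lemma \ref{l:sqrt} now gives (a).

For (b), choose $\xi\in I$ and fix the other coordinates of $u$. Then $tu_I^{-1}$ runs over a coset of $U_\xi$. The corresponding coset of $S_\xi$ either misses $Y^\circ$ or meets $Y$ in a proper closed subset of bounded degree. So $tu_I^{-1}$ lies in $Y^\circ$ with probability $O(1/q)$.

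For (c), let $y\in(Y^\circ)^\gamma$ be regular. By Lang--Weil, there are $\gg q^{r-1}$ such points. The tuples $u\in\prod_\xi S_\xi$ for which some $yu_I$ is not regular form a closed subset of bounded degree. It is proper, since it does not contain the identity. Hence $h_\emptyset(y)=1-O(1/q)$.
\end{proof}

\subsection{Conclusion of the proof}
Let $f\ge1_{D(\Fq)}$ be a class function, and regard $T^\gamma$ as a subgroup of $G^F$. Since $h$ is supported on regular elements, the character formula shows that $R_\gamma(h)$ is the ordinary induction of $h$. Thus
\[
\langle f,R_\gamma(h)\rangle=\frac1{|T^\gamma|}\sum_{t\in T^\gamma}f(t)h(t).
\]
The class of a regular element of $T^\gamma$ has size $\asymp|G^F|/|T^\gamma|$ and meets $T^\gamma$ in at most $|W|$ points. As $f\geq0$, its sum over the regular elements of $T^\gamma$ is therefore $O(|T^\gamma|\av(f))$. Parts (b) and (c) of Lemma \ref{l:test} give constants $c_1,c_2>0$ with
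\[
\langle f,R_\gamma(h)\rangle\ge\big(c_1-c_2\av(f)\big)/q .
\]

On the other hand, for $\Sigma$-generic $\theta$, the character $\pm R_\gamma(\theta)$ is irreducible of degree $\asymp q^N$, and it arises from at most $|W|$ such $\theta$ \cite[Theorems 6.8 and 7.1]{DL}. Part (a) of the lemma gives
\[
|\langle f,R_\gamma(h)\rangle|\le\sum_\theta|\hat h(\theta)|\,|\langle f,R_\gamma(\theta)\rangle|\ll q^{-(r+1)/2-N}\lambda(f).
\]
Taking $c=c_1/(2c_2)$, we obtain $\lambda(f)\gg q^{N+(r-1)/2}=q^{(d-1)/2}$. \qed

\section{Examples}\label{s:ex}

\subsection{Linear and symplectic groups}
The following table gives the exponent of $q$ in $\lambda(D(\Fq))$, for all large $p$. In each row, the Cauchy--Schwarz exponent is the one for non-zero trace.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$G$&trace $a\ne0$&trace $0$&eigenvalue $1$&repeated eigenvalue\\ \hline
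$\GL_n$, $n\ge2$&$(n^2-1)/2$&$(n^2-2)/2$&$n(n-1)/2$&$n(n-1)/2$\\ \hline
$\GSp_{2n}$, $n\ge3$&$n^2+n/2$&$n^2+(n-1)/2$&$n^2$&$n^2$\\ \hline
$\GSp_4$&$5$&$4$&$4$&$4$\\ \hline
\end{tabular}
\end{center}

The case of non-zero trace is Corollary \ref{c:hyp}(b). For trace zero, the equation of $Z$ is $\sum x_i=0$ in $\GL_n$, and $\sum x_i+z\sum x_i^{-1}=0$ in $\GSp_{2n}$, where $z$ is the multiplier. In the first two rows it is irreducible, and $S_Z$ is the group of scalars. In $\GSp_4$, it factors as $(x_1+x_2)(1+z/(x_1x_2))=0$. The two components are cosets, and they meet in a coset $Y$ of the scalars with $m_1(Y)=-1$.

In the last two columns, all strata are cosets. The argument of \S\ref{s:rota} applies with $Y$ equal to the identity and to the group of scalars, respectively. It works for every $\sigma$, because the strata containing $Y$ are subtori of a split torus.

\subsection{Exceptional pairs}
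The last table lists the four sporadic pairs. It also includes the spin representations, which belong to case (i) of Definition \ref{d:exc} and extend the $\GSp_4$ example to all ranks.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type&$\dim V$&$a$&$(k_{\mathrm{short}},k_{\mathrm{long}})$&$\delta(1)$&$(d-1)/2$\\ \hline
$B_2$&$5$&$1$&$(1,2)$&$4$&$9/2$\\ \hline
$B_2$&$10$&$1$&$(3,1)$&$4$&$9/2$\\ \hline
$B_2$&$35$&$-1$&$(3,2)$&$4$&$9/2$\\ \hline
$G_2$&$7$&$-1$&$(2,1)$&$6$&$13/2$\\ \hline
$B_n$&$2^n$&$0$&$(2,1)$&$n^2$&$n^2+(n-1)/2$\\ \hline
\end{tabular}
\end{center}

\end{document}
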